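# Dimension-free embedding of $A_1$ into $A_\infty$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rey computed the best exponent in $w(E)/w(P)\le(|E|/|P|)^\varepsilon$ for dyadic $A_1$ weights on $\mathbb R^d$. It tends to $0$ as $d\to\infty$. We show that for classical $A_1$ weights with constant $K$ the best exponent is bounded below independently of the dimension, and we determine it up to absolute constants:
$$1/\varepsilon-1\asymp (K-1)\min\{d,\log 2K\}.$$
If a multiplicative constant is allowed, the exponent $1/(2K-1)$ is admissible in every dimension, and no exponent larger than $1/K$ is.

## 1. Introduction

Cubes have sides parallel to the axes, $\inf$ means essential infimum, and weights are positive almost everywhere. We write $w(E)=\int_Ew$ and $\langle w\rangle_E=w(E)/|E|$. For a cube $P\subset\mathbb R^d$ let
$$[w]_{A_1(P)}=\sup_{Q\subset P}\frac{\langle w\rangle_Q}{\inf_Q w},$$
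where $Q$ ranges over all subcubes. Taking only dyadic subcubes defines $[w]_{A_1^{\rm dy}(P)}$, and taking all cubes of $\mathbb R^d$ defines $[w]_{A_1}$. As usual, $[w]_{A_1(P)}\le K$ if and only if, for a.e. $x\in P$, one has $\langle w\rangle_Q\le Kw(x)$ for all closed cubes $Q$ with $x\in Q\subset P$.

The quantitative form of the embedding $A_1\subset A_\infty$ is
$$\frac{w(E)}{w(P)}\le\Big(\frac{|E|}{|P|}\Big)^{\varepsilon}\qquad\text{for all measurable }E\subset P.\tag{1}$$

### Previous results

Let $K>1$ bound the $A_1$ constant. For $d=1$ the best exponent is $1/K$, by Bojarski, Sbordone and Wik [2].

For $d\ge2$ the best result I know is Rey's [13]. Following work of Melas [8] and Osękowski [10], he computed the Bellman function of the dyadic problem. It gives (1) with
$$\varepsilon_R(K,d)=\frac{-\log\big(1-(1-2^{-d})/K\big)}{d\log2}.$$
This exponent satisfies
$$\frac1{\varepsilon_R(K,d)}\ge1+\frac{d\log 2}{1-2^{-d}}\,(K-1).\tag{2}$$
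To see this, put $q=1-2^{-d}$ and let $L(K)$ be the logarithmic mean of $K$ and $K-q$. Then $1/\varepsilon_R=q^{-1}L(K)\,d\log 2$ equals $1$ at $K=1$, and $L'=L^2/(K(K-q))\ge1$.

The known reverse Hölder inequalities for cubes [4, 5, 11] also degenerate with the dimension. For example, the range in [11] is $p<1+2^{-d}/(K-1)$. Dimension-free results were known for the much smaller *strong* classes, defined using all rectangles [1, 5, 6]. The same obstacle for the cube-based class BLO is discussed in [16].

Rey's theorem is exact in terms of the dyadic constant alone, so any improvement must use more information about the weight. We show that the classical $A_1$ condition is enough to remove the dimension.

### New results

Let $\varepsilon(K,d)$ be the largest exponent for which (1) holds whenever $[w]_{A_1(P)}\le K$.

**Theorem A.** *Let $K>1$, $d\ge1$ and $D=\min\{d,\log 2K\}$. Then*
$$1+\frac{(K-1)D}{100}\ \le\ \frac1{\varepsilon(K,d)}\ \le\ 1+16(K-1)D .$$
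*The same bounds hold if only weights on $\mathbb R^d$ with $[w]_{A_1}\le K$ are admitted.*

Thus Rey's exponent has the right order only when $d\lesssim\log 2K$. The best dimension-free exponent has order $1/(K\log 2K)$, and the logarithm cannot be removed.

The main step is an estimate for all dyadic $A_1$ weights. It replaces $2^d$ by a quantity $J(w)$, defined in (3) below from dyadic averages only.

**Theorem B.** *Suppose $[w]_{A_1^{\rm dy}(P)}\le K$ and $J(w)\le J$. Then for every $t>2$, inequality (1) holds with*
$$\frac1\varepsilon=1+\frac{t}{t-2}\,K\log(2tJ).$$
*Moreover, $1\le J(w)\le\min\{2^{d-1},[w]_{A_1(P)}^4\}$.*

The worst case $J=2^{d-1}$, with $t=d$, recovers $\varepsilon_R$ up to a factor $1+o(1)$ as $K,d\to\infty$.

If a constant is allowed in (1), the logarithm disappears. Put $\kappa_d=\frac{2d+1}{d+1}<2$.

**Theorem C.** *Let $K>1$ and $[w]_{A_1}\le K$. For every cube $P$ and measurable $E\subset P$,*
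$$\frac{w(E)}{w(P)}\le C_dK\Big(\frac{|E|}{|P|}\Big)^{\varepsilon},\qquad \varepsilon=\frac1{1+\kappa_d(K-1)}>\frac1{2K-1},$$
*where $C_d$ depends only on $d$. This remains true if cubes are replaced, in hypothesis and conclusion, by the balls of any norm on $\mathbb R^d$. For cubes, no exponent larger than $1/K$ is admissible, whatever the constant.*

By (2), this exponent is strictly larger than $\varepsilon_R(K,d)$ for **every** $d\ge2$ and $K>1$. Indeed, the coefficient in (2) exceeds $1.8>\kappa_2$ when $d=2$, and exceeds $2$ when $d\ge3$.

**Corollary.** *Let $K>1$.*

*(i) If $[w]_{A_1(P)}\le K$, then in every dimension*
$$\langle w^p\rangle_P\le2\langle w\rangle_P^p\qquad\text{for } p=1+\frac1{32(K-1)\log 2K}.$$

*(ii) If $[w]_{A_1}\le K$, then $\langle w^p\rangle_P\le C(d,K)\langle w\rangle_P^p$ for all cubes $P$, with $p=1+\frac1{2(K-1)}$.*

*Proof.* Normalize $|P|=w(P)=1$ and let $w^*$ be the decreasing rearrangement of $w$ on $P$. With $A=1+16(K-1)\log2K$, Theorem A gives $\int_0^sw^*\le s^{1/A}$. By Hardy–Littlewood–Pólya majorization,
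$$\int_P w^p\le\int_0^1\big(A^{-1}s^{1/A-1}\big)^p\,ds=\frac{A^{1-p}}{A-p(A-1)}\le2 .$$
For (ii), Theorem C gives $w^*(s)\le C_dKs^{\varepsilon-1}$, and $p(1-\varepsilon)<1$. ∎

I do not determine $\varepsilon(K,d)$ exactly, nor whether the exponent in Theorem C can be raised to $1/K$.

## 2. Averages over boxes

Bisect $P$ in the first coordinate, bisect both halves in the second, and continue cyclically through the coordinates forever. Call the members of the resulting binary tree *boxes*. They are the "false cubes" used by Wik [15] for BMO; see also [3].

After a translation, a dilation and a permutation of coordinates, each box is
$$R=[0,2]^k\times[0,1]^{d-k},\qquad 0\le k\le d-1 .$$
It is the union of its *cells*
$$Q_\sigma=(\sigma+[0,1]^k)\times[0,1]^{d-k},\qquad\sigma\in\{0,1\}^k.$$
The cells are dyadic subcubes of $P$, and they are proper subcubes if $R\ne P$. Define
$$J(w)=\sup_R\frac{2^{-k}\sum_\sigma\langle w\rangle_{Q_\sigma}^2}{\langle w\rangle_R^2}.\tag{3}$$
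Clearly $1\le J(w)\le2^{d-1}$. Also, $J(w)$ does not increase when $P$ is replaced by a dyadic subcube.

Comparing a box with a cube that contains it costs a factor exponential in $d$. We instead slide cubes inside the box.

**Lemma 1.** *If $[w]_{A_1(P)}\le K$, then*

*(a) $\langle w\rangle_R\le K^3\inf_Rw$ for every box $R$;*

*(b) $J(w)\le K^4$.*

*Proof.* Fix $R$ as above. The case $k=0$ is trivial, so let $k\geq 1$. Put $m(\sigma)=\inf_{Q_\sigma}w$, so that $\langle w\rangle_{Q_\sigma}\le Km(\sigma)$.

(a) After reflections we may assume $m(0)=\inf_Rw$. For $x\in Q_0$, the cube
$$C_x=\big((x_1,\dots,x_k)+[0,1]^k\big)\times[0,1]^{d-k}$$
contains $x$ and lies in $R$. Hence, for a.e. $x\in Q_0$,
$$Kw(x)\ge\sum_\sigma m(\sigma)|C_x\cap Q_\sigma|=\sum_\sigma m(\sigma)\prod_{\sigma_i=1}x_i\prod_{\sigma_i=0}(1-x_i).$$
Integrating over $Q_0$ gives $K\langle w\rangle_{Q_0}\ge2^{-k}\sum_\sigma m(\sigma)$. Therefore
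$$\langle w\rangle_R\le K\,2^{-k}\sum_\sigma m(\sigma)\le K^2\langle w\rangle_{Q_0}\le K^3m(0).$$

(b) For $s\in[0,2]$ put $h_0(s)=\min\{1,2-s\}$ and $h_1(s)=\min\{1,s\}$. For each $j\in\{0,1\}$, some closed unit interval in $[0,2]$ contains $s$ and meets $[j,j+1]$ in length $h_j(s)$. Taking products of such intervals gives, for a.e. $x\in R$,
$$Kw(x)\ge\Gamma m(x):=\max_\sigma\, m(\sigma)\prod_{i=1}^kh_{\sigma_i}(x_i).\tag{4}$$

We claim that every positive function $m$ on $\{0,1\}^k$ satisfies
$$\langle\Gamma m\rangle_{[0,2]^k}\ge\|m\|_2:=\Big(2^{-k}\sum_\sigma m(\sigma)^2\Big)^{1/2}.\tag{5}$$

Let $k=1$ and, by symmetry, $a=m(0)\ge b=m(1)$. Then $\Gamma m=a$ on $[0,1]$, and
$$\int_1^2\Gamma m=\int_0^1\max\{b,as\}\,ds=\frac{a^2+b^2}{2a}.$$
By the arithmetic–geometric mean inequality,
$$\langle\Gamma m\rangle_{[0,2]}=\frac12\Big(a+\frac{a^2+b^2}{2a}\Big)\ge\Big(\frac{a^2+b^2}2\Big)^{1/2}.$$

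The inequality now tensorizes, as infimal convolution inequalities do [7]. Put $m_j=m(j,\cdot)$, so that $\Gamma m(s,x')=\max_jh_j(s)\,\Gamma m_j(x')$. By induction, the average in $x'$ is at least $\max_jh_j(s)\|m_j\|_2$. Averaging in $s$ and using the case $k=1$ proves (5).

By (4) and (5),
$$\Big(2^{-k}\sum_\sigma\langle w\rangle_{Q_\sigma}^2\Big)^{1/2}\le K\|m\|_2\le K^2\langle w\rangle_R.\qquad∎$$

## 3. Theorem B and the upper bound in Theorem A

### Proof of Theorem B

The bounds on $J(w)$ were proved in Section 2. Fix $K$, $J$ and $t$, and note that $\varepsilon<1/2$.

By approximation in measure, it suffices to treat sets $E$ that are unions of dyadic subcubes of generation $n$. We use induction on $n$, for all cubes and all admissible weights at once. The case $n=0$ is trivial. Normalize $|P|=w(P)=1$, so that $w\ge1/K$ a.e., and put $x=|E|$.

*Case $x\ge1/t$.* By convexity,
$$\log\frac1x\le\frac{t\log t}{t-1}(1-x)\le\frac{1-x}{K\varepsilon}.$$
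Hence $w(E)\le1-(1-x)/K\le1-\varepsilon\log(1/x)\le x^\varepsilon$.

*Case $x<1/t$.* Let $R_j$ be the maximal boxes with $\langle w\rangle_{R_j}>t$, and let $G=P\setminus\bigcup_jR_j$. No $R_j$ equals $P$. Since the tree is binary, $\langle w\rangle_{R_j}\le2t$. Also $|G|\ge1-1/t$, and $w\le t$ a.e. on $G$.

Put $u=w(E\cap G)$ and $W=w(P\setminus G)$. Then
$$u+W=1-w(G\setminus E)\le1-\eta,\qquad\eta:=\frac{1-2/t}{K}.\tag{6}$$

Enumerate the cells of all the $R_j$ as $Q_i$. Put $y_i=\langle w\rangle_{Q_i}$ and $x_i=|E\cap Q_i|/|Q_i|$. Then $\sum_i|Q_i|y_i=W$ and, by (3),
$$\sum_i|Q_i|y_i^2\le J\sum_j|R_j|\langle w\rangle_{R_j}^2\le2tJW .$$

Each $Q_i$ is a proper dyadic subcube of $P$, so the induction hypothesis applies to $E\cap Q_i\subset Q_i$. Together with Hölder's inequality it gives
$$w(E\setminus G)\le\sum_i|Q_i|\,y_i^{1-2\varepsilon}(y_i^2)^\varepsilon x_i^\varepsilon\le W^{1-\varepsilon}\big(2tJ\,|E\setminus G|\big)^\varepsilon .$$
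Since $u\le t|E\cap G|$, we also have $u\le u^{1-\varepsilon}(2tJ|E\cap G|)^\varepsilon$. Add these two estimates and apply Hölder's inequality and (6):
$$w(E)\le(u+W)^{1-\varepsilon}(2tJx)^\varepsilon\le e^{-\eta(1-\varepsilon)}(2tJ)^\varepsilon x^\varepsilon=x^\varepsilon.$$
The last equality is the definition of $\varepsilon$. ∎

For $K$ near $1$ we need an exponent near $1$. We combine Lemma 1(a) with the binary case of Nikolidakis's rearrangement estimate [9], whose short proof we include.

**Proposition 2.** *If $[w]_{A_1(P)}\le K$, then (1) holds with $\varepsilon=1/(2K^3-1)$.*

*Proof.* Let $|P|=1$ and $A=2K^3-1$. Let $v$ be the conditional expectation of $w$ with respect to the boxes of generation $n$. Since $v\to w$ in $L^1$ as $n\to\infty$, it suffices to prove (1) for $v$. By Lemma 1(a), $\langle v\rangle_R\le K^3\inf_Rv$ for all boxes $R$.

Let $\lambda\ge\inf_Pv$. Up to a null set, $\{v>\lambda\}$ is the disjoint union of the maximal boxes $R$ with $\inf_Rv>\lambda$. Such a box has a parent $\widehat R$ and a sibling $R'$, and
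$$\langle v\rangle_R=2\langle v\rangle_{\widehat R}-\langle v\rangle_{R'}\le A\inf_{\widehat R}v\le A\lambda .$$
Thus $\int_{\{v>\lambda\}}v\le A\lambda|\{v>\lambda\}|$.

Put $F(s)=\int_0^sv^*$ and take $\lambda=v^*(s)$. For a.e. $s\in(0,1)$,
$$F(s)=\int_{\{v>\lambda\}}v+\lambda\big(s-|\{v>\lambda\}|\big)\le A\lambda s=AsF'(s).$$
So $s^{-1/A}F(s)$ is nondecreasing, and $v(E)\le F(|E|)\le|E|^{1/A}v(P)$. ∎

### The upper bound in Theorem A

Let $K\ge2$, so that $K\le 2(K-1)$, and use Theorem B with $t=4$. The choice $J=K^4$ gives
$$1/\varepsilon-1=2K\log(8K^4)\le16(K-1)\log2K.$$
The choice $J=2^{d-1}$ gives
$$1/\varepsilon-1=2K(d+2)\log2\le16(K-1)d.$$

For $1<K\le2$, Proposition 2 gives $1/\varepsilon-1=2(K^2+K+1)(K-1)$. Moreover,
$$2(K^2+K+1)\le16\min\{1,\log2K\}\le16D.$$
The first of these inequalities holds at $K=1$ and $K=2$. It therefore holds in between, since its left side is convex and its right side is concave. ∎

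## 4. Sharpness

A weight on $\mathbb R^n$ extends to $\mathbb R^d$, $d\ge n$, by ignoring the extra variables, and its $A_1$ constant does not change. So an example in dimension $n$ is an example in every higher dimension.

The first example produces the logarithm.

**Lemma 3.** *Let $k\ge1$ be an integer and $K-1\ge32^k$. There is a weight on $\mathbb R^{2k}$ with $[w]_{A_1}\le K$ for which (1), with $P=[0,1]^{2k}$, forces $1/\varepsilon\ge k(K-1)/16$.*

*Proof.* Let $M$ be the uncentered maximal operator over cubes. Put $T=[0,\frac18]\cup[\frac78,1]$ and
$$S=T^k\times[0,\tfrac18]^k,\qquad f=32^k\mathbf 1_S,\qquad E=[0,1]^k\times[0,\tfrac78]^k.$$
Then $S\subset E$ and $\int f=1$.

We first show that $Mf\le1$ on $P\setminus E$. A cube $Q$ that meets both $S$ and $P\setminus E$ has side $s>3/4$. Every interval $I$ of this length satisfies
$$\frac{|I\cap T|}{|T|}\le\min\big\{1,\max\{\tfrac12,4s-3\}\big\}\le s^2.$$
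Applying this in the first $k$ coordinates gives $\int_Qf\le s^{2k}=|Q|$, as required.

Now take a truncated Rubio de Francia construction [12]:
$$w=(K-1)f+Mf+1.$$
Since $M(Mf)\le32^k\le K-1$, we have $Mw\le(K-1)Mf+K\le Kw$.

Also $w(E)\ge K-1$ and $w(P\setminus E)\le2$. So (1) implies $(8/7)^{k\varepsilon}\le1+2/(K-1)$. As $\log(8/7)>1/8$, this gives $k\varepsilon\le16/(K-1)$. ∎

The second example shows that $1/K$ is a barrier even for weights defined on the whole space. It uses fine repetition, in the spirit of the homogenization in [14].

**Lemma 4.** *Let $1/K<\beta<1$. There is a weight on $\mathbb R$ with $[w]_{A_1}\le K$, and there are sets $E_j\subset[0,1]$ with $0<|E_j|\to0$, such that $w(E_j)/w([0,1])=|E_j|^\beta$.*

*Proof.* For $0<\theta<1$ put $b=\theta^{\beta-1}>1$ and $a=(1-\theta)/(1-\theta^\beta)>1$. As $\theta\to1$ we have $ab^2\to1/\beta$. Fix $\theta$ with $ab^2\le K$, and then a positive integer $n$ with
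$$ab\theta/n\le(ab-1)(1-\theta)/2 .\tag{7}$$

The *blocks* of generation $0$ are the intervals $[i,i+1]$, $i\in\mathbb Z$. The *core* of a block is the concentric interval of relative length $\theta$. Dividing each core into $n$ equal intervals gives the blocks of the next generation. Set $w=b^j$ on each block of generation $j$ minus its core.

The average of $w$ over a block of generation $j$ is $\sum_{i\ge0}(1-\theta)\theta^ib^{j+i}=ab^j$. Let $E_j$ be the union of these blocks in $[0,1]$. Then $|E_j|=\theta^j$ and $w(E_j)/w([0,1])=(b\theta)^j=|E_j|^\beta$.

We claim that if a subinterval $I$ of a block of generation $j$ shares an endpoint with that block, then $\langle w\rangle_I\le ab^{j+1}$. By scaling, assume $j=0$. If $I$ misses the core, its average is $1$. Otherwise $I$ contains an interval of length $(1-\theta)/2$ on which $w=1$, and it cuts at most one block of generation $1$. The cut block has mass $ab\theta/n$, and the blocks contained in $I$ have average $ab$. So, by (7),
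$$\int_I(w-ab)\le ab\theta/n-(ab-1)(1-\theta)/2\le0.$$

Finally, let $I$ be any bounded interval, with $\inf_Iw=b^j$. It is not contained in a block of generation $j+1$. By the claim, its intersection with each such block is null or has average at most $ab^{j+2}$. On the rest of $I$ we have $w\le b^j$. Hence $\langle w\rangle_I\le ab^2\inf_Iw\le K\inf_Iw$. ∎

Letting $\beta\downarrow1/K$ proves the last assertion of Theorem C. It also shows that $1/\varepsilon(K,d)\ge K$.

### The lower bound in Theorem A

If $D\le100$, the bound follows from $1/\varepsilon(K,d)\ge K$.

If $D>100$, take $k=\lceil D/4\rceil$. Then $2k\le d$. Since $2K\ge e^D>e^{100}$,
$$32^k\le32(2K)^{0.9}\le64e^{-10}K\le K-1 .$$
Lemma 3 now gives
$$\frac1{\varepsilon(K,d)}\ge\frac{(K-1)D}{64}\ge1+\frac{(K-1)D}{100}.$$
Both examples are weights on the whole space, so Theorem A is proved. ∎

## 5. Proof of Theorem C

Fix a norm $\|\cdot\|$ on $\mathbb R^d$, with open balls $B(x,r)$. Cubes correspond to the maximum norm. The following lemma takes the place of the Whitney and Calderón–Zygmund decompositions.

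**Lemma 5.** *Let $U\subsetneq\mathbb R^d$ be open, $\rho(x)=\operatorname{dist}(x,U^c)$ and $B_x=B(x,\rho(x))$. For every Borel function $g\ge0$,*
$$\int_Ug\le\kappa_d\int_U\langle g\rangle_{B_x}\,dx .$$

*Proof.* For $\|z\|<1$ put $T_z(x)=x+\rho(x)z$. Since $\rho$ is $1$-Lipschitz, $T_z$ is the identity plus a contraction, and hence a bi-Lipschitz bijection of $\mathbb R^d$. It fixes $U^c$ pointwise, so it maps $U$ onto $U$. Almost everywhere its Jacobian is $1+z\cdot\nabla\rho$, which lies in $(0,1+\|z\|]$. By change of variables,
$$\frac1{1+\|z\|}\int_Ug\le\int_Ug\big(x+\rho(x)z\big)\,dx .$$

Average over $z\in B(0,1)$. The right side becomes $\int_U\langle g\rangle_{B_x}dx$. The mean of $\|z\|$ is $d/(d+1)$, so by Jensen's inequality the mean of $(1+\|z\|)^{-1}$ is at least $1/\kappa_d$. ∎

From now on, $M$ is the uncentered maximal operator over open balls. Suppose $U=\{Mf>\lambda\}\ne\mathbb R^d$. Every ball $B(x,r)$ with $r>\rho(x)$ meets $U^c$, so letting $r\downarrow\rho(x)$ gives
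$$\langle|f|\rangle_{B_x}\le\lambda\qquad(x\in U).\tag{8}$$
In particular, Lemma 5 gives the reverse weak-type inequality $\int_U|f|\le2\lambda|U|$. The classical constant for cubes is $2^d$.

*Proof of Theorem C.* Normalize $P=B(0,1)$ and $\inf_Pw=1$. Then $w(P)\ge|P|$, and the $A_1$ condition gives
$$w(B(0,r))\le K|P|r^d\qquad(r\ge1).\tag{9}$$
To localize, put
$$\psi(x)=(1+\|x\|)^{-d-1},\qquad H(\lambda)=\int(w-\lambda)_+\psi .$$
The function $H$ is Lipschitz and nonincreasing on $[0,\infty)$, with $H'(\lambda)=-\int_{\{w>\lambda\}}\psi$ a.e. By (9),
$$H(0)=(d+1)\int_0^\infty\frac{w(B(0,r))}{(1+r)^{d+2}}\,dr\le(d+1)K|P| .\tag{10}$$

**Step 1: a differential inequality for $H$.** Let $\lambda\ge\lambda_0:=4^dK$, and put
$$\tau=(K/\lambda)^{1/d}\le\tfrac14,\qquad U=\{Mw>K\lambda\}.$$
Since $w\le Mw\le Kw$ a.e., we have $w>\lambda$ a.e. on $U$ and $w\le K\lambda$ a.e. off $U$. In particular $U\ne\mathbb R^d$, because $\inf_Pw=1<\lambda$. By (8),
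$$\langle(w-\lambda)_+\rangle_{B_x}=\langle w\rangle_{B_x}-\lambda\le(K-1)\lambda\qquad(x\in U).$$

Next we bound the radii. For $x\in U$, (9) gives
$$\lambda\rho(x)^d|P|\le w(B_x)\le K|P|\big(1+\|x\|+\rho(x)\big)^d.$$
Hence $\rho(x)\le2\tau(1+\|x\|)$, and so $\psi\le(1-2\tau)^{-d-1}\psi(x)$ on $B_x$. Lemma 5 now yields
$$\int_U(w-\lambda)_+\psi\le\kappa_d(K-1)\lambda\,(1-2\tau)^{-d-1}\int_U\psi .$$

On $\{w>\lambda\}\setminus U$ we have $w-\lambda\le(K-1)\lambda$ a.e. Put $\delta=1/(\kappa_d(K-1))$. Adding the two contributions and using Bernoulli's inequality, we obtain
$$-\lambda H'(\lambda)\ge\delta(1-2\tau)^{d+1}H(\lambda)\ge\delta\big(1-2(d+1)\tau\big)H(\lambda)$$
for a.e. $\lambda\ge\lambda_0$.

**Step 2: integration.** We have $\int_{\lambda_0}^\infty\tau\,d\lambda/\lambda=d/4$. Integrating $(\log H)'$ over the range where $H>0$ gives
$$H(\lambda)\le H(0)(\Lambda/\lambda)^\delta\quad(\lambda\ge\lambda_0),\qquad\Lambda:=e^{d(d+1)/2}\lambda_0 .\tag{11}$$

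Let $s=|E|/|P|>0$ and choose $\lambda=\Lambda s^{-1/(1+\delta)}\ge\lambda_0$. Since $\psi\ge2^{-d-1}$ on $P$, (10) and (11) give
$$w(E)\le\lambda|E|+2^{d+1}H(\lambda)\le C_dK|P|\,s^{\delta/(1+\delta)},$$
with $C_d=4^de^{d(d+1)/2}+2^{d+1}(d+1)$. Finally, $|P|\le w(P)$ and $\delta/(1+\delta)=1/(1+\kappa_d(K-1))$. ∎

## References

1. O. Beznosova, A. Reznikov, *Dimension free properties of strong Muckenhoupt and reverse Hölder weights for Radon measures*, arXiv:1802.05724.
2. B. Bojarski, C. Sbordone, I. Wik, *The Muckenhoupt class $A_1(\mathbb R)$*, Studia Math. 101 (1992).
3. M. Cwikel, Y. Sagher, P. Shvartsman, *A new look at the John–Nirenberg and John–Strömberg theorems for BMO*, J. Funct. Anal. 263 (2012).
4. T. Hytönen, C. Pérez, E. Rela, *Sharp reverse Hölder property for $A_\infty$ weights on spaces of homogeneous type*, J. Funct. Anal. 263 (2012).
5. J. Kinnunen, *A stability result on Muckenhoupt's weights*, Publ. Mat. 42 (1998).
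6. T. Luque, C. Pérez, E. Rela, *Reverse Hölder property for strong weights and general measures*, arXiv:1512.01112.
7. B. Maurey, *Some deviation inequalities*, Geom. Funct. Anal. 1 (1991).
8. A. D. Melas, *A sharp $L^p$ inequality for dyadic $A_1$ weights in $\mathbb R^n$*, Bull. London Math. Soc. 37 (2005).
9. E. N. Nikolidakis, *Dyadic $A_1$ weights and equimeasurable rearrangements of functions*, arXiv:1207.7118.
10. A. Osękowski, *Sharp inequalities for dyadic $A_1$ weights*, Arch. Math. 101 (2013).
11. I. Parissis, E. Rela, *Asymptotically sharp reverse Hölder inequalities for flat Muckenhoupt weights*, arXiv:1612.01932.
12. J. L. Rubio de Francia, *Factorization theory and $A_p$ weights*, Amer. J. Math. 106 (1984).
13. G. Rey, *On the embedding of $A_1$ into $A_\infty$*, arXiv:1404.3795.
14. D. Stolyarov, P. Zatitskiy, *Sharp transference principle for BMO and $A_p$*, J. Funct. Anal. 281 (2021).
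15. I. Wik, *On John and Nirenberg's theorem*, Ark. Mat. 28 (1990).
16. C. Zhang, *Sharp constants in the one-sided John–Nirenberg inequality for functions of bounded lower oscillation*, arXiv:2608.10892.
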